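\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\dem}[1]{\paragraph{Proof{#1}: }}
\newcommand{\enddem}{\hfill$\square$\vskip 3mm}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\Lin}{\underline{\mathrm{Lin}}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
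\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\et}{{\textup{\'et}}}

\title{A short proof of Artin--Mazur--Milne duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.} We give a short proof of the duality theorem for the
fppf cohomology of finite flat group schemes over an open subset of a curve
over a finite field, or of the spectrum of a ring of integers. The open
subset stays fixed throughout the argument. In characteristic $p$, the
$p$-part of the theorem is deduced directly from Serre duality, with no local
duality theorem and no approximation theorem.

\paragraph{AMS codes:} 11G20, 14F20, 14H25.

\paragraph{Keywords:} fppf cohomology, arithmetic duality, Cartier operator.

\section{Introduction}

Let $K$ be a global field. Write $X$ for $\spec \calo_K$ if $K$ is a number
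field, and for the smooth projective curve with function field $K$ otherwise.
Over an open subset of $X$, the Artin--Verdier Theorem gives a duality for
the \'etale cohomology of finite group schemes of invertible order. Descent by
isogenies of arbitrary degree calls for a version with no hypothesis on the
order, and hence for the flat topology. Such a version was announced by
B.~Mazur on the basis of joint work with M.~Artin (\cite{mazur}, Prop.~7.2).
Complete curves were treated by Artin and J.S.~Milne \cite{AM}, and the
general case by Milne (\cite{ADT}, Cor.~III.3.2 and Th.~III.8.2). It reads as
follows.

\begin{theo} \label{main}
Let $U \subset X$ be open and non empty, and let $N$ and $N^D$ be Cartier
dual finite flat commutative $U$-group schemes. For every integer $r$, the
canonical pairing of fppf cohomology groups
$$H^{3-r}_c(U,N) \times H^r(U,N^D) \to H^3_c(U,\Gm) \cong \Q/\Z$$
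is a Pontryagin duality, in which the first group is profinite and the second
is discrete. If $K$ is a number field, both groups are finite. If $K$ is a
function field, both vanish for $r<0$ and for $r \geq 4$, and also for $r=3$
when $U \neq X$.
\end{theo}

The reference proof (see the survey \cite{survey}, \S 5) is that of
C.~Demarche and D.~Harari \cite{DH}, who filled the gaps in Milne's argument.
T.~Suzuki \cite{suzuki} independently obtained related results over perfect
base fields, using the rational \'etale site. These proofs work by changing
$U$. In the function field case of \cite{DH}, one reduces to groups of height
one and their duals, shrinks $U$ until the group extends to $X$, invokes the
duality on $X$, and returns to $U$ by local flat duality over complete rings.
Most of the effort goes into making these moves legitimate. It takes an
excision theorem for completions, which rests on Artin and Greenberg
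approximation, a series of compatibilities between mapping cones and
products, and a preliminary study of the topology of $H^2_c(U,N)$.

\smallskip

The aim of this note is to prove Theorem~\ref{main}, for the same groups,
pairing and topologies, without changing $U$. There are three points.

\begin{itemize}
\item In characteristic $p$, a group of height one and its dual are described
by two-term complexes of vector bundles on $U$ itself, and Serre duality holds
on $U$ for cohomology with compact support. We obtain one of the complexes by
mapping the dual group into a resolution of $\Gm$. The compatibility between
Cartier duality and Serre duality is then the single identity
\eqref{leibniz}. This treats affine and complete curves together.

\item The d\'evissage only involves abstract groups. The topological part of
the theorem follows afterwards from the open mapping theorem.

\item In the number field case we decompose the constant sheaf $\Z$ instead
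of shrinking $U$. The diagram needed for the five-lemma then commutes by
functoriality.
\end{itemize}

We take three classical duality theorems for granted: Serre duality on a
projective curve, the \'etale Artin--Verdier Theorem and, for number fields
only, the local duality of Mazur and Roberts in characteristic zero. The proof
in \cite{DH} relies on all three as well. No result of \cite{DH} is used, and
neither is any flat duality theorem in characteristic $p$, local or global.

\smallskip

The tools of section~\ref{function} are not new. The reduction to height one
is the one used in \cite{ADT} and \cite{DH}. The two complexes of vector
bundles and their pairing are due to Artin and Milne (\cite{AM}; see also
\cite{ADT}, \S III.5), whose work on complete curves is the closest to ours.
The four-term exact sequences of Lemmas~\ref{resolution} and~\ref{heightone}
go back to Cartier and to R.~Hoobler (\cite{hoobler}, Th.~3.2). The vanishing
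statement in the proof of Lemma~\ref{heightone} appears, with the same
argument, in work of D.~Bragg and M.~Olsson (\cite{BO}, Lemma~2.19). The
use of differential forms as classes in $\Ext^2(\mathbf{G}_a,\Gm)$ was
suggested by the work of Z.~Rosengarten \cite{rosen}. We include proofs of
both lemmas.

\smallskip

Section~\ref{compact} contains the definitions, the \'etale case and a
d\'evissage lemma. Section~\ref{topology} disposes of the topology. Function
fields are treated in section~\ref{function} and number fields in
section~\ref{number}.

\bigskip

{\bf Notation.} For a closed point $v \in X$, we denote by $\calo_v^h$ and
$\calo_v$ the henselization and the completion of $\calo_{X,v}$. The
completion of $K$ at a place $v$ is $K_v$. The set $S$ consists of the points
of $X \setminus U$ and of the real places of $K$. At a real place,
$H^*(K_v,\cdot)$ means Tate cohomology. For an abelian group $M$ we put
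$M^*:=\Hom(M,\Q/\Z)$. This is an exact functor, and $M^*$ is profinite for
the topology of pointwise convergence if $M$ is torsion.

Group schemes are commutative. Unless we say otherwise, sheaves are abelian
sheaves on the big fppf site, and $\varepsilon$ is the projection to the small
\'etale site. Vector bundles are viewed as smooth group schemes; their fppf
and Zariski cohomology agree. We write $\uHom$ for the sheaf of additive maps
and $\Lin$ for the bundle of linear maps. The following facts are standard.

\begin{itemize}
\item[(G1)] If $G$ is a smooth group scheme, then $R^i\varepsilon_*G=0$ for
$i>0$. Thus its \'etale and fppf cohomology agree (\cite{brauer}, Th.~11.7).
\item[(G2)] A finite flat $U$-group scheme $N$ fits into an exact sequence
$0 \to N \to G_1 \to G_2 \to 0$ with $G_1$, $G_2$ smooth and affine, where
$G_1$ is the Weil restriction of $\Gm$ along $N^D \to U$ (\cite{begueri},
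Prop.~2.2.1).
\item[(G3)] For such an $N$, the sheaf $\underline{\mathrm{Ext}}^1(N,\Gm)$ is
zero (\cite{EC}, Lemma~III.4.17).
\end{itemize}

\section{Cohomology with compact support and pairings} \label{compact}

Let $I$ be a bounded below complex of injective sheaves on $U$. For a finite
place $v \in S$, put $L_v(I):=I(K_v)$. For a real place, put
$$L_v(I):=\Cone\big((P \otimes I(\CC))^{\mathfrak g} \to
I(\CC)^{\mathfrak g}=I(K_v)\big),$$
where $\mathfrak g=\Gal(\CC/K_v)$ and $P \to \Z$ is a fixed resolution by free
$\Z[\mathfrak g]$-modules of finite rank. The functor
$(P \otimes \cdot)^{\mathfrak g} \cong P \otimes_{\mathfrak g} \cdot$
preserves quasi-isomorphisms. So if $I$ resolves a sheaf $\cF$, then $L_v(I)$
is quasi-isomorphic to the usual Tate complex, obtained by splicing a left and
a right acyclic resolution of $\cF(\CC)$ (cf.~\cite{GS}, \S 2). As in
\cite{ADT}, \S III.0 and \cite{DH}, \S 2, define
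$$\Gamma_c(U,I):=\Cone\Big(I(U) \to \bigoplus_{v \in S} L_v(I)\Big)[-1].$$
This construction respects homotopies, shifts and cones. It is therefore a
triangulated functor on the bounded below derived category $D^+(U)$, and its
cohomology groups $H^i_c(U,\cdot)$ are cohomological functors on $D^+(U)$.
They fit into a functorial exact sequence
\begin{equation} \label{long}
\dots \to H^i_c(U,\cF) \to H^i(U,\cF) \to \bigoplus_{v \in S} H^i(K_v,\cF)
\to H^{i+1}_c(U,\cF) \to \dots
\end{equation}
If $\Sigma$ is a finite set of closed points of $U$, a section of $I$ that
vanishes on $U \setminus \Sigma$ vanishes over every $K_v$. This gives
functorial maps $H^i_\Sigma(U,\cF) \to H^i_c(U,\cF)$.

\smallskip

Fix an injective resolution $\Gm \to J$. A {\it pairing} between two bounded
complexes of sheaves is a morphism of complexes $\cF \otimes \cG \to J$. It
amounts to a morphism $\cG \to \uHom^\bullet(\cF,J)=R\uHom(\cF,\Gm)$, so it
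attaches to every $y \in H^r(U,\cG)$ a morphism $\tilde y:\cF \to \Gm[r]$ in
$D^+(U)$. We obtain
\begin{equation} \label{pairing}
H^{3-r}_c(U,\cF) \times H^r(U,\cG) \to H^3_c(U,\Gm), \qquad
(x,y) \mapsto \tilde y(x).
\end{equation}
For the Cartier pairing $N \otimes N^D \to \Gm$, this is the pairing of
Theorem~\ref{main} in the form used in \cite{ADT}. Up to a sign depending on
$r$, it is also the cup-product used in \cite{DH}: on Godement resolutions,
the cup-product with a cocycle representing $y$ is a morphism of complexes
representing $\tilde y$.

\begin{prop}[Artin--Verdier] \label{etale}
\hfill
\begin{enumerate}
\item There is a trace isomorphism $H^3_c(U,\Gm) \cong \Q/\Z$. For every
closed point $v \in U$, the map $H^3_v(U,\Gm) \to H^3_c(U,\Gm)$ is bijective.
\item Let $j:V \to U$ be the inclusion of a non empty open subset, and $N$ a
finite flat $V$-group scheme of order invertible on $V$. A class
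$y \in H^r(V,N^D)$ defines by adjunction $\tilde y:j_!N \to \Gm[r]$. For every
$r$, the resulting pairing
$$H^{3-r}_c(U,j_!N) \times H^r(V,N^D) \to \Q/\Z$$
is a perfect pairing of finite groups.
\end{enumerate}
\end{prop}

\dem{} \'Etale cohomology with compact support is given by the same cone on
the small \'etale site (\cite{ADT}, \S II.2; \cite{GS}, \S 2). For the \'etale
groups, assertion 1 is the construction of the trace as a sum of local
invariants (\cite{ADT}, Prop.~II.2.6; \cite{GS}, \S 4). Assertion 2 is the
Artin--Verdier Theorem for the constructible sheaf $j_!N$, because
$\Ext^r_{U_\et}(j_!N,\Gm)=H^r_\et(V,N^D)$ (\cite{ADT}, Th.~II.3.1 and
Cor.~II.3.3; \cite{GS}, Th.~4.6). It remains to compare the two topologies.

The functor $\varepsilon^*$ is exact and commutes with tensor products. By
mapping the pull-back of an injective resolution to an injective resolution,
we get maps $H^i_{\et,c}(U,\cF) \to H^i_c(U,\varepsilon^*\cF)$, functorial in
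$\cF \in D^+(U_\et)$. For a smooth group scheme $G$, the adjunction
$\varepsilon^*\varepsilon_*G \to G$ then gives maps
$H^i_{\et,c}(U,G) \to H^i_c(U,G)$ that respect \eqref{long}, the maps from
$H^i_\Sigma$, and the pairings. This applies to $\Gm$, and to $j_!N$, which is
represented by the \'etale $U$-scheme $U \sqcup (N \setminus 0)$.

By (G1), the comparison maps are bijective on $H^i(U,G)$, $H^i_\Sigma(U,G)$
and $H^r(V,N^D)$. On the local terms of \eqref{long}, they are induced by the
map of $\Gal(K_v^s/K_v)$-modules $G(K^s) \to G(K_v^s)$, where $s$ denotes
separable closure. For $G=j_!N$ this map is an isomorphism. For $G=\Gm$ it is
bijective on $H^2$, as the henselization and the completion of $K$ at $v$ have
the same Brauer group, and both groups $H^3$ are zero. By the five-lemma, the
two topologies give the same groups $H^*_c(U,j_!N)$ and $H^3_c(U,\Gm)$.
\enddem

We call a pairing between $\cF$ and $\cG$ {\it perfect} if the maps
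$$H^i_c(U,\cF) \to H^{3-i}(U,\cG)^* \quad \text{and} \quad
H^i_c(U,\cG) \to H^{3-i}(U,\cF)^*$$
given by \eqref{pairing} are bijective for all $i$. No topology is involved
here. We call a morphism of bounded complexes an {\it equivalence} if it is
bijective on $H^*(U,\cdot)$ and on $H^*(K_v,\cdot)$ for all $v \in S$, hence
also on $H^*_c(U,\cdot)$. By functoriality, composing a pairing with an
equivalence in either variable does not change whether it is perfect.

\begin{lem} \label{devissage}
Let $\cF \otimes \cG \to J$ be a pairing, and let $\cF_1 \subset \cF$ and
$\cG_1 \subset \cG$ be orthogonal subcomplexes. If the induced pairings of
$\cF_1$ with $\cG/\cG_1$ and of $\cF/\cF_1$ with $\cG_1$ are perfect, then so
is the pairing of $\cF$ with $\cG$.
\end{lem}

\dem{} The pairing maps the exact sequence
$0 \to \cG_1 \to \cG \to \cG/\cG_1 \to 0$ to the exact sequence
$$0 \to \uHom^\bullet(\cF/\cF_1,J) \to \uHom^\bullet(\cF,J) \to
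\uHom^\bullet(\cF_1,J) \to 0.$$
So $y \mapsto \tilde y$ is a morphism from the long exact sequence of
$H^*(U,\cdot)$ to that of $\Ext^*_U(\cdot,\Gm)$. Up to sign, the latter and
the long exact sequence of $H^*_c(U,\cdot)$ are induced by the same triangle
$\cF_1 \to \cF \to \cF/\cF_1 \to \cF_1[1]$. Hence the maps
$H^i_c \to (H^{3-i})^*$ form, up to sign, a morphism of long exact sequences.
Apply the five-lemma, then exchange $\cF$ and $\cG$.
\enddem

\section{Topology on the groups with compact support} \label{topology}

Assume that $K$ is a function field, and let $N$ be a finite flat $U$-group
scheme. With the notation of (G2), we have $H^1(K_v,G_1)=0$ because a finite
$K_v$-scheme has trivial Picard group. So the connecting map
$\delta:G_2(K_v) \to H^1(K_v,N)$ is onto. It is continuous and open for the
usual topology of $H^1(K_v,N)$ (\cite{ces}, Prop.~4.2 and~4.3), which is
therefore the quotient topology.

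We use the topologies defined in \cite{DH}, \S 3. The image of
$\bigoplus_{v \in S} H^1(K_v,N)$, with its quotient topology, is declared to
be an open subgroup of $H^2_c(U,N)$. The groups $H^i_c(U,N)$ with $i \neq 2$
are discrete.

\begin{prop} \label{automatic}
If the map $\Phi:H^i_c(U,N) \to H^{3-i}(U,N^D)^*$ is bijective, then it is an
isomorphism of profinite groups.
\end{prop}

\dem{} The target is profinite, since $N^D$ is killed by its order. Note also
that the groups $H^*(U,N)$ are countable. Indeed, by (G1) and (G2) it suffices
to check this for the \'etale cohomology of $G_1$ and $G_2$, which is \v{C}ech
cohomology (\cite{EC}, Th.~III.2.17). Up to isomorphism, $U$ has countably
many \'etale coverings of finite type, and each has a countable \v{C}ech
complex.

If $i \geq 3$, the target of $\Phi$ is finite. If $i \leq 1$, the source is
countable by \eqref{long}, and a countable profinite group is finite. In both
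cases $\Phi$ is a bijection of finite discrete groups.

Let $i=2$. To prove that $\Phi$ is continuous, it is enough to show that for
$y \in H^1(U,N^D)$ and $v \in S$, the homomorphism
$\tilde y \circ \delta:G_2(K_v) \to H^2(K_v,\Gm)$ has open kernel. This
homomorphism is the evaluation of the class
$\tilde y(\delta(\mathrm{id})) \in H^2(G_{2,K_v},\Gm)$. The class vanishes at
the origin, hence over the henselian local ring of the origin (\cite{EC},
Rem.~III.3.11), hence on an \'etale neighbourhood with a $K_v$-point above the
origin. By the implicit function theorem, the kernel is open.

As $\Phi$ is continuous and injective, $H^2_c(U,N)$ is Hausdorff. By
\eqref{long}, it has an open subgroup of countable index that is a quotient of
$\prod_{v \in S} G_2(K_v)$. It is thus locally compact and $\sigma$-compact,
and $\Phi$ is open by the open mapping theorem for locally compact groups.
\enddem

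\section{Proof of Theorem \ref{main} for function fields} \label{function}

Here $K$ has characteristic $p$ and finite field of constants $k$. For a group
scheme $G$, we denote the relative Frobenius by $\Fr:G \to G^{(p)}$. A finite
flat group scheme has {\it height one} if $\Fr=0$.

The absolute Frobenius $F:X \to X$ is finite and flat of degree $p$. For an
$X$-scheme $T$, let $T' \to T$ be the base change of $F$; it is a
homeomorphism. For a group scheme $G$, let $\Pi G$ be the Weil restriction
$T \mapsto G(T')$. Consider the vector bundles
$$\Omega:=\Omega^1_{X/k}, \qquad \Theta:=F_*\Omega^1_{X/k},$$
so that $\Theta(T)=\Gamma(T',\Omega^1_{T'/T})$. There are two homomorphisms
from $\Theta$ to $\Omega$. One is the Cartier operator $C$, which is linear.
The other is $W:=c \circ \Fr$, where
$c:\Theta^{(p)}=F^*F_*\Omega \to \Omega$ is the adjunction map. Suppose that
$T=\spec\Lambda$ lies over an open subset of $X$ with an \'etale coordinate
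$t$. Then $T'$ is the spectrum of $\Lambda':=\Lambda[u]/(u^p-t)$, and for
$f=\sum_{i<p} f_iu^i \in \Lambda'$ we have $f^p \in \Lambda$ and
$$W(f\,du)=f^p\,dt, \qquad C(f\,du)=f_{p-1}\,dt.$$
If $T$ is \'etale over $X$ or over some $K_v$, then $t$ is a $p$-basis of
$\Lambda$. Therefore:
\begin{itemize}
\item[$(*)$] For $T$ \'etale over $X$ or over some $K_v$, the map
$f \mapsto f^p$ is an isomorphism $\calo_{T'} \to \calo_T$. It identifies
$T' \to T$ with the absolute Frobenius of $T$. In particular $T'$ is reduced,
and $W:\Theta(T) \to \Omega(T)$ is bijective.
\end{itemize}

\begin{lem} \label{resolution}
The complex
$$\cR:=\big[\,\Pi\Gm \xrightarrow{\ \dlog\ } \Theta
\xrightarrow{\ W-C\ } \Omega\,\big],$$
placed in degrees $0,1,2$, is a resolution of the fppf sheaf $\Gm$ on $X$.
\end{lem}

\dem{} We work in coordinates and put $\partial:=d/du$. The kernel of
$\partial$ on $\Lambda'$ is $\Lambda$, so the kernel of $\dlog$ is $\Gm$. For
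$g \in \Lambda$, the map $W-C$ sends $gu^{p-1}du$ to $(t^{p-1}g^p-g)\,dt$. As
$g \mapsto t^{p-1}g^p-g$ is an \'etale surjective endomorphism of
$\mathbf{G}_a$, the map of sheaves $W-C$ is onto.

For $f \in \Lambda'$, consider the operator $\nabla:=\partial+f$ on
$\Lambda'$. Since $\partial^p=0$, Jacobson's formula gives
$$\nabla^p=f^p+\partial^{p-1}(f)=f^p-f_{p-1}.$$
Thus $(W-C)(f\,du)=0$ if and only if $\nabla^p=0$. This condition holds if
$f\,du=\dlog g$, because then $\nabla=g^{-1} \circ \partial \circ g$.
Conversely, assume $\nabla^p=0$. Then $\nabla$ kills the elements
$g_i:=\nabla^{p-1}(u^i)$ for $0 \leq i<p$. Since $[\nabla,u]=1$, the
$(p-1)$-fold commutator of $\nabla^{p-1}$ with $u$ is $(p-1)!=-1$. Applying it
to $1$ shows that the $g_i$ generate the unit ideal of $\Lambda'$. So Zariski
locally on $T$ some $g_i$ is a unit, and then $f\,du=\dlog(g_i^{-1})$.
\enddem

We fix a morphism of resolutions $\cR \to J$ over $U$, so that pairings may be
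given with values in $\cR$.

\begin{lem} \label{serre}
Let $E$ be a vector bundle on $U$ and put $E^\dagger:=\Lin(E,\Omega)$. The
evaluation pairing $E \otimes E^\dagger[-2] \to \Omega[-2] \subset \cR$ is
perfect.
\end{lem}

\dem{} The groups $H^i$ and $H^i_c$ of a vector bundle vanish for
$i \neq 0,1$. We first define a surjection
$\rho:H^1_c(U,\Omega) \to H^1(X,\Omega)=k$ such that the induced maps
\begin{equation} \label{kdual}
H^i_c(U,E) \to \Hom_k(H^{1-i}(U,E^\dagger),k)
\end{equation}
are bijective. If $U=X$, we take the identity, and this is Serre duality.

If $U \neq X$, then $U$ is affine and both sides of \eqref{kdual} vanish for
$i \neq 1$. By \eqref{long},
$$M:=H^1_c(U,E)=\Big(\bigoplus_{v \in S} E(K_v)\Big)\Big/E(U).$$
Extend $E$ to a vector bundle on $X$, put $\Delta:=\sum_{v \in S} v$, and let
$M_n \subset M$ be the image of $\bigoplus_{v \in S} E(-n\Delta)(\calo_v)$.
Then $M/M_n=H^1(X,E(-n\Delta))$. In the case $E=\Omega$, we let $\rho$ be the
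projection $M \to M/M_0$, which is the sum of the residues. For any $E$, Serre
duality says that the residue pairing makes $M/M_n$ the $k$-dual of
$H^0(X,E^\dagger(n\Delta))$. For large $n$ we have $H^0(X,E(-n\Delta))=0$,
hence $M_n \cong \bigoplus_{v \in S} E(-n\Delta)(\calo_v)$. The rings
$\calo_v$ are complete, so $M=\varprojlim M/M_n$. Therefore $M$ is the
$k$-dual of $\varinjlim H^0(X,E^\dagger(n\Delta))=H^0(U,E^\dagger)$, as
required.

\smallskip

Now let $\tau:H^1_c(U,\Omega) \to H^3_c(U,\cR)=\Q/\Z$ be induced by
$\Omega[-2] \subset \cR$. We claim that $\tau=\chi \circ \rho$ for a non zero
character $\chi:k \to \Q/\Z$.

Since $\cR$ is defined over $X$, the induced map $\Omega(K_v) \to \Br K_v$
sends $\Omega(\calo_v)$ into the image of $\Br\calo_v=0$. By functoriality of
\eqref{long}, $\tau$ vanishes on $\ker\rho$, so $\tau=\chi \circ \rho$ for
some $\chi$. Suppose that $\tau=0$. As $H^2_c(U,\Theta)=0$, the projection
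$\cR \to \Pi\Gm$ is then injective on $H^3_c$. The map $\Pi\Gm \to \Gm$,
$f \mapsto f^p$, is an equivalence by $(*)$ and (G1). So the composite
$\Gm \to \Pi\Gm \to \Gm$ is injective on $H^3_c(U,\Gm)=\Q/\Z$. This is absurd,
because it is multiplication by $p$. The claim follows.

Composition with $\chi$ is a bijection $\Hom_k(H,k) \to H^*$ for $H=k$, hence
for every $k$-vector space $H$. So \eqref{kdual} gives one half of the lemma.
The other half follows by exchanging $E$ and $E^\dagger$.
\enddem

Let $A$ be a finite flat $U$-group scheme of height one, and put $B:=A^D$. We
recall the structure of $B$ (\cite{SGA3}, VII$_{\rm A}$, 7.2 and 7.4;
\cite{AM}, \S 1; \cite{ADT}, \S III.5). The sheaf
$\uHom(B,\mathbf{G}_a)=\Lie A$ is a vector bundle. If $E$ is the dual bundle,
the evaluation map $B \to E$ fits into an exact sequence
$$0 \to B \to E \xrightarrow{\ \varphi\ } E^{(p)} \to 0, \qquad
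\varphi=\Fr-a,$$
where the linear map $a$ is the transpose of the $p$-th power operation of
$\Lie A$. By the definition of $E$, restriction to $B$ identifies
$\Lin(E,E_1)$ with $\uHom(B,E_1)$ for every vector bundle $E_1$.

Let $\cB:=[E \xrightarrow{\varphi} E^{(p)}]$, in degrees $0$ and $1$. Applying
$\uHom(B,\cdot)$ to each term of $\cR$, we get the complex
$$\uHom(B,\cR)=\big[\,\Pi A \to \Lin(E,\Theta) \xrightarrow{\ d\ }
\Lin(E,\Omega)\,\big].$$
Let $\cA$ be the subcomplex formed by the terms of degrees $1$ and $2$.

To compute $d$, let $\lambda:E \to \Theta$ be a linear map over some
$U$-scheme. The linear map
$\lambda^\sharp:=c \circ \lambda^{(p)}:E^{(p)} \to \Omega$ depends additively
on $\lambda$ and satisfies $\lambda^\sharp \circ \Fr=W \circ \lambda$. Hence
$(W-C) \circ \lambda$ is the sum of $\lambda^\sharp \circ \varphi$, which
vanishes on $B$, and of the linear map
$\lambda^\sharp \circ a-C \circ \lambda$. In other words,
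\begin{equation} \label{leibniz}
(W-C) \circ \lambda=\lambda^\sharp \circ \varphi+d\lambda,
\qquad \text{with} \quad d\lambda=\lambda^\sharp \circ a-C \circ \lambda.
\end{equation}

\begin{lem} \label{heightone}
The inclusions $A \to \uHom(B,\cR)$ and $\cA \to \uHom(B,\cR)$ are
equivalences.
\end{lem}

\dem{} The map $\lambda \mapsto \lambda^\sharp$ is $p$-linear, so the tangent
map of $d$ is $\lambda \mapsto -C \circ \lambda$, which is surjective. Thus
$d$ is smooth, and it is onto because its target has connected fibers. Its
kernel $Q$ is a smooth group scheme, equal to $\uHom(B,\Pi\Gm/\Gm)$ by
Lemma~\ref{resolution}. By (G3), the sequence
\begin{equation} \label{APQ}
0 \to A \to \Pi A \to Q \to 0
\end{equation}
is exact. So the first inclusion is a quasi-isomorphism.

The second inclusion has cokernel $\Pi A$. It suffices to show that all the
sheaves $R^i\varepsilon_*\Pi A$ vanish on the small \'etale sites of $U$ and
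of the fields $K_v$. Let $T$ be an object of one of these sites. By $(*)$ the
scheme $T'$ is reduced, so $A(T')=0$; this settles the case $i=0$. By (G1) and
\eqref{APQ}, the map $R^i\varepsilon_*A \to R^i\varepsilon_*\Pi A$ is onto for
$i \geq 1$. By (G1) and (G2), its source vanishes for $i \geq 2$.

It remains to see that the map $H^1(T,A) \to H^1(T,\Pi A)$ is zero. By the
Leray spectral sequence, the target embeds into $H^1(T',A)$. In view of $(*)$,
we must show that the Frobenius pull-back $Y^{(p)}$ of an $A$-torsor
$Y \to T$ is trivial. As $A$ has height one, the relative Frobenius
$Y \to Y^{(p)}$ is $A$-invariant. It therefore factors through a section
$T=Y/A \to Y^{(p)}$.
\enddem

\begin{prop} \label{key}
The Cartier pairing between $B$ and $A$ is perfect.
\end{prop}

\dem{} The evaluation pairing $B \otimes \uHom(B,\cR) \to \cR$ restricts to
the Cartier pairing on $B \otimes A$. By Lemma~\ref{heightone}, it is enough
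to prove that its restriction to $B \otimes \cA$ is perfect. We extend this
restriction to a pairing $\cB \otimes \cA \to \cR$. For sections $e$, $e'$,
$\lambda$, $\mu$ of $E$, $E^{(p)}$, $\Lin(E,\Theta)$, $\Lin(E,\Omega)$
respectively, set
$$\langle e,\lambda \rangle=\lambda(e), \qquad
\langle e,\mu \rangle=\mu(e), \qquad
\langle e',\lambda \rangle=\lambda^\sharp(e'), \qquad
\langle e',\mu \rangle=0.$$
The only condition for this to be a morphism of complexes is
$$(W-C)\langle e,\lambda \rangle=\langle \varphi(e),\lambda \rangle+
\langle e,d\lambda \rangle,$$
which is \eqref{leibniz}. Since $B \to \cB$ is a quasi-isomorphism, it is
enough to prove that the extended pairing is perfect.

The subcomplexes $E^{(p)}[-1] \subset \cB$ and $E^\dagger[-2] \subset \cA$ are
orthogonal, so Lemma~\ref{devissage} leaves us with two pairings. The first,
between $E$ and $E^\dagger[-2]$, is perfect by Lemma~\ref{serre}. The second
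is between $E^{(p)}[-1]$ and $\Lin(E,\Theta)[-1]$. Up to a shift, it is the
pairing of Lemma~\ref{serre} for $E^{(p)}$, composed with
$$\Lin(E,\Theta) \to (E^{(p)})^\dagger, \qquad
\lambda \mapsto \lambda^\sharp.$$
In a local basis of $E$, this map is $W$ on each coordinate. It is therefore
an equivalence by $(*)$ and (G1), and the second pairing is perfect too.
\enddem

\dem{ of Theorem~\ref{main} for function fields} We show by induction on the
order of $N$ that the Cartier pairing between $N$ and $N^D$ is perfect.
Suppose that the generic fiber $N_K$ has a non zero proper subgroup scheme.
As $U$ is a Dedekind scheme, its schematic closure $N_1 \subset N$ is a finite
flat subgroup scheme. We conclude by Lemma~\ref{devissage}, applied to
$N_1 \subset N$ and $(N/N_1)^D \subset N^D$.

So we may assume that $N_K$ is simple. If its order is prime to $p$, we apply
Proposition~\ref{etale} with $V=U$ to $N$ and to $N^D$. Otherwise $N_K$ is
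killed by $p$, and its Frobenius is either zero or an isomorphism. In the
second case its Verschiebung is zero, because the composite of the two is $p$;
this means that the Frobenius of $N_K^D$ is zero. By flatness, a Frobenius
morphism that vanishes over $K$ vanishes over $U$. Hence $N$ or $N^D$ has
height one, and Proposition~\ref{key} applies.

The duality of topological groups now follows from
Proposition~\ref{automatic}. Finally, $H^r(U,N^D)=0$ for $r<0$. By
\eqref{long}, $H^{3-r}_c(U,N)=0$ for $r \geq 4$, and also for $r=3$ if
$U \neq X$, since $N(U) \to N(K_v)$ is injective. In each case the other group
vanishes by duality.
\enddem

We also recover the finiteness statement of \cite{DH}, \S 4.

\begin{cor}
The groups $H^1_c(U,N)$ and $H^2(U,N^D)$ are finite.
\end{cor}

\dem{} The first is discrete and profinite, and the second is its dual.
\enddem

\section{The case of a number field} \label{number}

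Let $K$ be a number field. We use the following classical result
(\cite{mazurloc}, \cite{MR}; see \cite{ADT}, Th.~III.1.3 and Cor.~III.1.4).

\begin{theo}[Mazur--Roberts] \label{local}
Let $v$ be a finite place of $K$, and $N$ a finite flat group scheme over
$\calo_v^h$. For every $r$, the cup-product
$$H^{3-r}(\calo_v^h,N) \times H^r_v(\calo_v^h,N^D) \to
H^3_v(\calo_v^h,\Gm) \cong \Q/\Z$$
is a perfect pairing of finite groups.
\end{theo}

\dem{ of Theorem~\ref{main} for number fields} Let $j:V \to U$ be the open
subset on which the order of $N$ is invertible. Its complement $\Sigma$ is a
finite set of closed points. Define $\Z_\Sigma$ by the exact sequence
\begin{equation} \label{cut}
0 \to j_!\Z \to \Z \to \Z_\Sigma \to 0.
\end{equation}
These three sheaves are flat over $\Z$, being pull-backs of Zariski sheaves
with stalks $\Z$ or $0$. Let $\cT$ be one of them. A class
$y \in \Ext^r_U(\cT,N^D)$ defines a morphism
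$$\tilde y: N \otimes \cT=N \otimes^{\mathbf L} \cT
\xrightarrow{\ 1 \otimes y\ } N \otimes^{\mathbf L} N^D[r] \to \Gm[r],$$
whence a pairing
\begin{equation} \label{test}
H^{3-r}_c(U,N \otimes \cT) \times \Ext^r_U(\cT,N^D) \to \Q/\Z, \qquad
(x,y) \mapsto \tilde y(x).
\end{equation}
For $\cT=\Z$ this is the pairing of the theorem. The construction is
functorial in $\cT$ for morphisms of the derived category. So, up to sign, it
is compatible with the two long exact sequences deduced from \eqref{cut}. By
the five-lemma, it suffices to show that \eqref{test} is a perfect pairing of
finite groups for all $r$ when $\cT=j_!\Z$ and when $\cT=\Z_\Sigma$. The first
case is Proposition~\ref{etale}, 2.

\smallskip

Let $\cT=\Z_\Sigma$. Then $\Ext^r_U(\cT,\cdot)=H^r_\Sigma(U,\cdot)$, and
$M:=N \otimes \Z_\Sigma$ is the quotient $N/j_!(N_{|V})$. Put
$Y:=\coprod_{v \in \Sigma} \spec\calo_v^h$. The restriction maps
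$$H^*_\Sigma(U,\cF) \to H^*_\Sigma(Y,\cF)$$
are bijective when $\cF$ is a smooth group scheme, by (G1) and \'etale
excision (\cite{EC}, Cor.~III.1.28). This covers $\Gm$ and $j_!(N_{|V})$. By
(G2) and the five-lemma they are bijective for $N$ and $N^D$, and then for
$M$.

The sheaf $M$ vanishes on all $V$-schemes. Hence
$H^i_\Sigma(U,M)=H^i_c(U,M)=H^i(U,M)$ and $H^i_\Sigma(Y,M)=H^i(Y,M)$. Moreover
$H^*(Y,j_!(N_{|V}))=0$ by (G1), because the \'etale cohomology of a henselian
local scheme is that of its closed point. So $H^i(Y,N)=H^i(Y,M)$, and we get
isomorphisms
$$H^i_c(U,M) \xleftarrow{\ \sim\ } H^i_\Sigma(U,M) \xrightarrow{\ \sim\ }
H^i_\Sigma(Y,M) \xleftarrow{\ \sim\ } H^i(Y,N).$$
The last one sends $x:\Z \to N[i]$ to $x \otimes 1:\Z_\Sigma \to M[i]$. The
first two come from natural transformations on $D^+(U)$, so they commute with
$\tilde y$. Over $Y$, the class
$\tilde y \circ (x \otimes 1) \in H^3_\Sigma(Y,\Gm)$ is the cup-product of $x$
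and $y$, up to sign. Thus \eqref{test} is identified with the sum, over
$v \in \Sigma$, of the pairings of Theorem~\ref{local} followed by
$$H^3_v(\calo_v^h,\Gm) \cong H^3_v(U,\Gm) \to H^3_c(U,\Gm).$$
These maps are bijective by Proposition~\ref{etale}, 1. So \eqref{test} is a
perfect pairing of finite groups.
\enddem

\end{document}
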